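\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}
\numberwithin{equation}{section}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\id}{{\mathrm{id}}}
\newcommand{\e}{\varepsilon}
\newcommand{\m}{\setminus}
\newcommand{\bF}{\overline{F}}

\begin{document}

\title[Milnor fibrations of non-isolated singularities]{The Milnor fibration does not detect\\ non-isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension $n\ge 3$ we construct hypersurface germs in $\bC^{n+1}$ with non-isolated singularities whose Milnor fibration is smoothly isomorphic to that of an isolated singularity. The singular locus may have any dimension $s$ with $1\le s\le (n-1)/2$. For each such $s$, every homotopy $(2n-1)$-sphere which bounds a parallelizable manifold occurs as the boundary of the Milnor fibre. In $\bC^3$ this boundary is never a sphere.
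\end{abstract}

\maketitle

\section{Introduction and results}\label{s:intro}

A holomorphic germ $f:(\bC^{n+1},0)\to(\bC,0)$ has a link $K_f\subset S^{2n+1}_\e$, a Milnor fibration
\begin{equation}\label{eq:milnor}
 f/|f| : S^{2n+1}_\e\m K_f\to S^1,
\end{equation}
and a compact Milnor fibre $\bF_f:=f^{-1}(\eta)\cap B_\e$, where $0<\eta\ll\e\ll1$, see \cite{Mi}. The fibration always tells whether $f$ is singular: by A'Campo's theorem \cite{AC} the Lefschetz number of its monodromy is $0$ at a critical point, and it is $1$ otherwise. The next question is whether it also tells that the singularity is isolated.

\smallskip

The natural place to look for an answer is the boundary of the fibre. For an isolated singularity $\partial\bF_f$ is diffeomorphic to $K_f$, and Brieskorn \cite{Br} realized in this way all homotopy spheres of dimension $2n-1\ge5$ which bound parallelizable manifolds. For a non-isolated singularity the link is singular, and $\partial \bF_f$ contains the vanishing cycles of the transversal singularities. Randell \cite{Ra} studied when such a link is a homology sphere. For a 1-dimensional singular locus, Siersma \cite{Si} gave a criterion for $\partial\bF_f$ to be a homology sphere, in terms of the monodromy and of the vertical monodromies. For $n=2$ the boundary is a graph manifold, described by Michel and Pichon \cite{MP} and by N\'emethi and Szil\'ard \cite{NS}. We refer to \cite{MS} for the comparison of the boundary with the link.

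\smallskip

We address the following two questions, for which we know of no earlier answer.
\begin{enumerate}
\item[(A)] Can a non-isolated singularity have the Milnor fibration of an isolated one?
\item[(B)] Can the Milnor fibre of a non-isolated singularity be bounded by a homotopy sphere? Which ones occur?
\end{enumerate}
Both are settled by one family of polynomials.

\begin{definition}\label{d:main}
Let $s\ge1$ and let $a,b\ge2$ be coprime. Set $e_i:=a^{s-i}b^i$ for $0\le i\le s$. An integer $k$ is \emph{admissible} if $k>ab\cdot\max(a,b)^{s-1}$ and there is a monomial $p(y_0,\dots,y_s)$ with $p(\tau^{e_0},\dots,\tau^{e_s})=\tau^k$. For such $k$ and $p$ we define two polynomials in $2s+1$ variables:
\[
 P:=\sum_{i=1}^s x_i\,(y_i^a-y_{i-1}^b)+p(y),\qquad P^\flat:=\sum_{i=1}^s x_iv_i+\tau^k .
\]
\end{definition}

Since $e_0$ and $e_s$ are coprime, all large enough integers are admissible. The polynomial $P^\flat$ is the isolated singularity $A_{k-1}$.

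\begin{theorem}\label{t:main}
Let $q(w_1,\dots,w_m)$, $m\ge0$, be weighted homogeneous with an isolated singularity at the origin ($q=0$ if $m=0$). Set $n:=2s+m$, $f:=P+q$ and $f^\flat:=P^\flat+q$. Then:
\begin{enumerate}
\item[(a)] $\Sing f$ is a linear space of dimension $s$, whereas $\Sing f^\flat=\{0\}$.
\item[(b)] The Milnor fibre of $f$ is homotopy equivalent to a bouquet of $n$-spheres, and $f$ and $f^\flat$ have isomorphic integral Seifert forms.
\item[(c)] If $n\ge3$ and $K_{f^\flat}$ is a homotopy sphere, then $\bF_f$ and $\bF_{f^\flat}$ are diffeomorphic as oriented manifolds, and the Milnor fibrations \eqref{eq:milnor} of $f$ and $f^\flat$ are isomorphic smooth fibre bundles.
\end{enumerate}
\end{theorem}

For instance, part (c) applies to the pair
\begin{equation}\label{eq:example}
 f=x(y^2-z^3)+yz^2+w^5,\qquad f^\flat=xv+\tau^7+w^5 ,
\end{equation}
where $f$ is singular along the $x$-axis. This answers (A). As for (B), let $bP_{2n}$ denote the group of homotopy $(2n-1)$-spheres which bound parallelizable manifolds.

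\begin{theorem}\label{t:spheres}
\begin{enumerate}
\item[(a)] Let $n\ge3$ and $1\le s\le (n-1)/2$. A homotopy sphere is diffeomorphic to $\partial\bF_f$ for some germ $f$ on $\bC^{n+1}$ with $\dim\Sing f=s$ if and only if it belongs to $bP_{2n}$.
\item[(b)] For every $n\ge3$ there is a germ $f$ on $\bC^{n+1}$ with $\dim \Sing f=1$ such that both $K_f$ and $\partial\bF_f$ are homeomorphic to $S^{2n-1}$.
\end{enumerate}
\end{theorem}

The condition $n\ge 3$ is sharp here: for $n=2$ known results exclude $S^3$ as a Milnor boundary, see \S\ref{ss:surfaces}. We also show in Corollary \ref{c:mult} that one Milnor fibration in $\bC^4$ may be shared by arbitrarily many topological types, with pairwise different multiplicities.

\smallskip

The polynomial $P$ is built on the equations of a monomial curve, which is singular but homeomorphic to a line. In \S\ref{s:curve} we show that all the cycles of its Milnor fibre lie in an open set where one cannot distinguish this curve from a line. In \S\ref{s:proof} we close up the Milnor fibration of $f$ to a fibred knot and apply the classification of Durfee \cite{Du} and Kato \cite{Ka}.

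\smallskip

Several ingredients have appeared elsewhere. Polynomials of the form $\sum x_ig_i(y)$ were used by Fern\'andez de Bobadilla \cite{Bo} to realize homotopy types by Milnor fibres, and the passage from $\sum x_ig_i+p$ to the restriction of $p$ to $\{g=0\}$ is familiar from Kn\"orrer periodicity. For $s=1$ the fibre of $P$ is an affine modification of the plane in the sense of Kaliman and Zaidenberg \cite{KZ}. That a cusp with vertical monodromy of order six is invisible in integral homology was recently exploited for projective families by Corr\^ea, Koll\'ar, Schreieder and Wang \cite{CK}, \cite{CKSW}. Our examples show a local form of this phenomenon, see Remark \ref{r:vertical}.

\section{The Seifert form in case of arbitrary singular locus}\label{s:seifert}

\subsection{Notations}\label{ss:not}
Homology is taken over $\bZ$. Let $f$ be a polynomial in $n+1$ variables, weighted homogeneous of degree $1$ for positive rational weights $\omega_j$. For $t\ge0$ and $\theta\in\bR$ we write
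\[
 t\circ z:=(t^{\omega_j}z_j)_j,\qquad h_\theta(z):=(e^{i\theta\omega_j}z_j)_j,\qquad h:=h_{2\pi},
\]
so that $f(t\circ z)=tf(z)$ and $f(h_\theta z)=e^{i\theta}f(z)$. Let $F_f:=f^{-1}(1)$.

The $\bR_{>0}$-action identifies $F_f$ with the page $\Pi:=\{z\in S_\e^{2n+1}\mid f(z)>0\}$, and the fibration \eqref{eq:milnor} with the mapping torus of $h:F_f\to F_f$. It also identifies $\bF_f$ with $\{z\in\Pi\mid f(z)\ge\eta\}$. The function $f:\Pi\to\bR_{>0}$ is proper, invariant under the isometry $h$, and has no critical values in $(0,\eta]$. Its gradient flow therefore gives an $h$-equivariant diffeomorphism between $F_f$ and the interior of $\bF_f$.

We say that $f$ has \emph{concentrated homology} if $\tilde H_j(F_f)=0$ for $j\ne n$ and $\tilde H_n(F_f)$ is free.

\subsection{The Seifert form}
For a reduced $n$-cycle $\alpha$ of $\bC^{n+1}\m\{0\}$, let $C\alpha:=\bigcup_{t\ge0}t\circ\alpha$ be its weighted cone, which is a locally finite $(n+1)$-cycle. If $\alpha,\beta$ lie in $F_f$ and $0<\theta<2\pi$, then $C\alpha$ and $C(h_\theta\beta)$ meet only at the origin. The \emph{Seifert form} on $\tilde H_n(F_f)$ is their intersection number:
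\[
 L_f(\alpha,\beta):=C\alpha\cdot C(h_\theta\beta).
\]
This is the linking number of the projections of $\alpha$ and $h_\theta\beta$ to the sphere, and it does not depend on $\theta$. The definition requires no hypothesis on $\Sing f$. An isolated singularity has concentrated homology and a unimodular Seifert form \cite{Mi}, \cite{Du}.

Let $n\ge1$ and let $\langle\ ,\ \rangle$ be the intersection form of $F_f$. For small $\theta>0$, the cycle $h_\theta\beta-h_{-\theta}\beta$ bounds a cylinder which crosses the page $\Pi$ along $\beta$. Since $h_{-\theta}=h_{2\pi-\theta}h^{-1}$, we get
\begin{equation}\label{eq:seifert}
 L_f\big(\alpha,(\id-h_*^{-1})\beta\big)=\pm\langle\alpha,\beta\rangle ,
\end{equation}
where the sign depends only on $n$. The same relation holds for any fibred knot. Two consequences will be used. If $1$ is not an eigenvalue of $h_*$, then $\langle\ ,\ \rangle$ and $h_*$ determine $L_f$. In the other direction, we have
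\begin{equation}\label{eq:sym}
 L_f(\beta,\alpha)=C(h_{-\theta}\beta)\cdot C\alpha=(-1)^{n+1}L_f(\alpha,h_*^{-1}\beta),
\end{equation}
so a non-degenerate Seifert form determines $h_*$ and $\langle\ ,\ \rangle$.

\subsection{Sums in separate variables}
For isolated singularities the next statement is due to Sakamoto \cite{Sa}. We need it without that assumption.

\begin{lemma}\label{l:join}
Let $f_1$ and $f_2$ be weighted homogeneous polynomials in separate sets of $n_1+1$ and $n_2+1$ variables, with concentrated homology and unimodular Seifert forms. Then $f:=f_1+f_2$ has concentrated homology and
\[ L_f\simeq\pm L_{f_1}\otimes L_{f_2}, \]
where the sign depends only on $n_1$ and $n_2$. If $F_{f_1}$ is connected, then $F_f$ is simply connected.
\end{lemma}

\begin{proof}
By Oka's theorem \cite{Ok}, which holds for arbitrary singular loci, $F_f$ is homotopy equivalent to the join $F_{f_1}*F_{f_2}$. This gives the last claim. It also shows that $f$ has concentrated homology, and that $\tilde H_n(F_f)$, where $n=n_1+n_2+1$, has the same rank as $\tilde H_{n_1}(F_{f_1})\otimes\tilde H_{n_2}(F_{f_2})$.

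The map $(z_1,t,z_2)\mapsto(t\circ z_1,(1-t)\circ z_2)$ sends the join into $F_f$ and induces a homomorphism
\[ J:\tilde H_{n_1}(F_{f_1})\otimes\tilde H_{n_2}(F_{f_2})\to\tilde H_n(F_f). \]
The cone over the join of two cycles $\alpha_1$, $\alpha_2$ is the product $C\alpha_1\times C\alpha_2$, and $h_\theta$ acts on each factor separately. Intersection numbers of products are multiplicative up to a sign fixed by the dimensions. Hence $J^*L_f=\pm L_{f_1}\otimes L_{f_2}$. Taking determinants gives $(\det J)^2\det L_f=\pm1$, so $J$ is an isomorphism.
\end{proof}

\section{The Milnor fibre over a monomial curve}\label{s:curve}

We keep the notations of Definition \ref{d:main} and set
\[ g_i:=y_i^a-y_{i-1}^b,\qquad Z:=\{g_1=\dots=g_s=0\}\subset\bC^{s+1},\qquad \gamma(\tau):=(\tau^{e_0},\dots,\tau^{e_s}). \]
We have $ae_i=be_{i-1}\le ab\cdot\max(a,b)^{s-1}<k$ for $1\le i\le s$. Thus $P$ is weighted homogeneous of degree $1$ for the positive weights $e_i/k$ of $y_i$ and $1-ae_i/k$ of $x_i$. Since $k>e_i$ for all $i$, the monomial $p$ has degree at least $2$. For $P^\flat$ we give $\tau$ the weight $1/k$ and the other variables the weight $1/2$.

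\subsection{The singular locus}

\begin{lemma}\label{l:curve}
The map $\gamma:\bC\to Z$ is bijective, and $dg_1,\dots,dg_s$ are linearly independent along $Z\m\{0\}$. Moreover $\Sing P=\{y=0\}$.
\end{lemma}

\begin{proof}
If one coordinate of a point of $Z$ is zero, then all of them are. So $Z\m\{0\}$ is the kernel of the homomorphism $(\bC^*)^{s+1}\to(\bC^*)^s$ with components $y_i^ay_{i-1}^{-b}$. Its exponent matrix has the coprime maximal minors $\pm a^s$ and $\pm b^s$. The homomorphism is therefore a submersion, and its kernel is a connected torus of dimension one. This torus contains $\gamma(\bC^*)$, and $\gamma$ is injective because $\gcd(e_0,e_s)=1$. This proves the first two claims.

At a critical point $(x,y)$ of $P$ we have $y\in Z$ and $\sum x_i\,dg_i+dp=0$. If $y=\gamma(\tau)$ with $\tau\ne0$, evaluating this form on $\gamma'(\tau)$ gives $k\tau^{k-1}=0$, which is impossible. Conversely, all of $g_i$, $dg_i$ and $dp$ vanish at $y=0$.
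\end{proof}

\subsection{The homology of the fibre}
Let $F:=F_P$, a complex manifold of dimension $2s$, and let $\pi:F\to\bC^{s+1}$ be the projection to the $y$-coordinates. On $Z$ the equation of $F$ reads $\tau^k=1$. Hence
\[ D:=\pi^{-1}(Z)=\bigsqcup_{\zeta^k=1}D_\zeta,\qquad D_\zeta:=\bC^s\times\{\gamma(\zeta)\}. \]

We first describe a neighbourhood of $D$. On $Z$ the function $p$ has the single-valued $k$th root $\tau$. This root extends holomorphically to a tubular neighbourhood in $\bC^{s+1}$ of the circle $\gamma(\{|\tau|=1\})$, and we still denote the extension by $\tau$. By Lemma \ref{l:curve}, the map $(\tau,g_1,\dots,g_s)$ is a local biholomorphism along this circle, and it is injective on it. It therefore maps some neighbourhood $N$ of the circle biholomorphically onto $R\times B$, where $R$ is a thin annulus around $\{|\tau|=1\}$ and $B\subset\bC^s$ is a small ball centred at $0$. Writing $v_i:=g_i$, we get
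\begin{equation}\label{eq:omega}
 \pi^{-1}(N)\simeq\Omega:=\Big\{(x,\tau,v)\in\bC^s\times R\times B\ \Big|\ \sum x_iv_i+\tau^k=1\Big\}.
\end{equation}
In these coordinates $D_\zeta=\{v=0,\ \tau=\zeta\}$. It is a closed submanifold of codimension $s$, with meridian sphere $\{x=0,\ \tau=\zeta,\ \|v\|=\delta\}$ for small $\delta>0$.

Let $\Lambda\subset\bZ^k$ be the lattice of vectors with coordinate sum zero, the coordinates being indexed by the $k$th roots of unity.

\begin{lemma}\label{l:homology}
The fibre $F$ is simply connected, $P$ has concentrated homology, and
\[ \iota:H_{2s}(F)\to\Lambda,\qquad \alpha\mapsto(\alpha\cdot D_\zeta)_\zeta \]
is an isomorphism. It carries $h_*$ to the cyclic permutation induced by $\zeta\mapsto e^{2\pi i/k}\zeta$.
\end{lemma}

\begin{proof}
Over $U:=\bC^{s+1}\m Z$, the map $\pi$ is a bundle of affine hyperplanes of $\bC^s$. So $F\m D$ is homotopy equivalent to $U$, hence to the complement of a smooth circle in $S^{2s+1}$. By Alexander duality its only non-zero reduced homology group is $H_{2s-1}\simeq\bZ$, generated by a meridian sphere of $Z$.

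By the Thom isomorphism, $H_*(F,F\m D)$ is $\bZ^k$ in degree $2s$ and is zero in the other degrees. The meridian of each $D_\zeta$ projects to a positively oriented meridian of $Z$. The sequence of the pair therefore reduces to
\[ 0\to H_{2s}(F)\stackrel{\iota}{\to}\bZ^k\stackrel{\rm sum}{\longrightarrow}\bZ\to H_{2s-1}(F)\to0, \]
and the other reduced homology groups of $F$ vanish. This proves the claims on homology.

The group $\pi_1(F)$ is the quotient of $\pi_1(U)$ in which the meridians are killed. For $s=1$ the meridians generate $\pi_1(U)$, and for $s\ge2$ this group is trivial. Finally, $h$ is biholomorphic and maps $D_\zeta$ onto $D_{e^{2\pi i/k}\zeta}$.
\end{proof}

\subsection{The Seifert form of $P$}

\begin{proposition}\label{p:seifert}
The Seifert forms $L_P$ and $L_{P^\flat}$ are isomorphic. In particular $L_P$ is unimodular.
\end{proposition}

\begin{proof}
The proof of Lemma \ref{l:homology} also applies to $F^\flat:=F_{P^\flat}$, with the line $\{v=0\}$ in place of $Z$. It gives an isomorphism $\iota^\flat:H_{2s}(F^\flat)\to\Lambda$ which carries the monodromy to the same permutation. Thus $\Phi:=(\iota^\flat)^{-1}\iota$ commutes with the monodromies. We show that it preserves the intersection forms.

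By \eqref{eq:omega}, the complex manifold $\Omega$ is an open subset of both $F$ and $F^\flat$, and it contains the submanifolds $D_\zeta$ of both. The complement $\Omega\m D$ is an affine bundle over $R\times(B\m\{0\})$. Since $R$ is connected, the meridians of the $D_\zeta$ are all homologous in $\Omega\m D$. The exact sequence
\[ H_{2s}(\Omega)\to H_{2s}(\Omega,\Omega\m D)=\bZ^k\to H_{2s-1}(\Omega\m D) \]
shows that every $\lambda\in\Lambda$ is the vector of intersection numbers $(\alpha\cdot D_\zeta)_\zeta$ of some cycle $\alpha$ in $\Omega$. This one cycle represents $\iota^{-1}(\lambda)$ in $F$ and $(\iota^\flat)^{-1}(\lambda)$ in $F^\flat$. The intersection number of two such cycles is computed inside $\Omega$, so $\Phi$ is an isometry.

The cyclic permutation has no non-zero fixed vector in $\Lambda$. By \eqref{eq:seifert}, $\Phi$ therefore preserves the Seifert forms.
\end{proof}

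\section{Comparing the fibrations. Proof of Theorem \ref{t:main}}\label{s:proof}

Part (a) follows from Lemma \ref{l:curve}. Part (b) follows from Lemma \ref{l:homology} and Proposition \ref{p:seifert}, together with Lemma \ref{l:join} applied to both $P+q$ and $P^\flat+q$ if $m\ge1$. Note that the sign in that lemma is the same for the two sums.

For (c) we use the following classical results.

\smallskip
\noindent
\emph{Cerf's theorem} \cite{Ce}. If $M$ is a closed simply connected manifold of dimension at least $5$, then the group of diffeomorphisms of $M\times[0,1]$ fixing $M\times\{0\}$ pointwise is connected. Consequently, for $d\ge5$, the twisted sphere construction is an isomorphism from $\pi_0\mathrm{Diff}(D^d,\partial D^d)$ onto the group $\Theta_{d+1}$ of homotopy spheres. The twisted sphere of a diffeomorphism of $D^d$ is the open book with page $D^d$ and this monodromy.

\smallskip
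\noindent
\emph{The theorem of Durfee and Kato} \cite{Du}, \cite{Ka}. Let $n\ge3$. Consider two fibred knots in $S^{2n+1}$ with $(n-2)$-connected bindings, whose pages are homotopy equivalent to bouquets of $n$-spheres. If their Seifert forms are isomorphic, then an orientation preserving diffeomorphism of $S^{2n+1}$ carries one to the other, page by page.

\smallskip
Assume now that $n\ge3$ and that $K_{f^\flat}$ is a homotopy sphere. For $f^\flat$ this implies that $\id-h_*$ is invertible over $\bZ$ and that the intersection form is unimodular \cite[\S8]{Mi}. By part (b), \eqref{eq:seifert} and \eqref{eq:sym}, the same holds for $f$. We write $\bF:=\bF_f$ and $M:=\partial\bF$.

\subsection{The boundary is a homotopy sphere}
The Stein domain $\bF$ has a handle decomposition with indices at most $n$. Dually, it is obtained from a collar of $M$ by attaching handles of index at least $n\ge3$. So $M$ is connected and $\pi_1(M)=\pi_1(\bF)=1$. Since $f$ has concentrated homology and $H_n(\bF)\to H_n(\bF,M)$ is an isomorphism, Lefschetz duality and the sequence of the pair show that $M$ has the homology of $S^{2n-1}$. Thus $M$ is a homotopy sphere.

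\subsection{The monodromy on the boundary}
The restriction $h_{|M}$ moves the transversal vanishing cycles. We show that it is nevertheless isotopic to the identity.

Choose a closed disc $\Delta'\subset M$ of full dimension. The closure $\Delta$ of its complement is a disc too, by the h-cobordism theorem if $n\ge4$, and because $M$ is diffeomorphic to $S^5$ if $n=3$. As $h$ preserves the orientation, we may isotope it to a diffeomorphism $h'$ of $\bF$ which is the identity near $\Delta'$. Let $\sigma:=h'_{|\Delta}\in\mathrm{Diff}(\Delta,\partial\Delta)$.

Let $E$ be the mapping torus of $h'$. Then $\pi_1(E)=\bZ$. Since $\id-h_*$ is invertible, the Wang sequence shows that $E$ has the homology of a circle. We attach a 2-handle along $\Delta'\times S^1\subset\partial E$:
\[ W:=E\cup(\Delta'\times D^2). \]
The attaching circle generates $\pi_1(E)$, so $W$ is contractible. Its boundary is the open book with page $\Delta$ and monodromy $\sigma$, that is, the twisted sphere of $\sigma$. Since this homotopy sphere bounds a contractible manifold, it is zero in $\Theta_{2n}$. By Cerf's theorem $\sigma$ is isotopic to the identity relative to $\partial\Delta$.

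By isotopy extension and uniqueness of collars, $h$ is thus isotopic to a diffeomorphism $h''$ of $\bF$ which is the identity on a collar of $M$.

\subsection{Closing up the fibration}
Let $X$ be the open book with page $\bF$ and monodromy $h''$. It is the union of the mapping torus of $h''$ and of $M\times D^2$. By van Kampen's theorem and the Mayer-Vietoris sequence, $X$ is a homotopy $(2n+1)$-sphere.

Let $\rho$ be a diffeomorphism of $\bF$ supported in a $2n$-disc inside the collar. Replacing $h''$ by $\rho h''$ changes $X$ by the connected sum with the twisted sphere of $\rho$. We may therefore choose $\rho$ so that the new open book is the standard sphere $S^{2n+1}$. By Cerf's theorem, applied to the collar with its inner end fixed, $\rho$ is isotopic to the identity through diffeomorphisms of $\bF$ which need not fix the boundary. Hence $\rho h''$ is still isotopic to $h$.

We have obtained a fibred knot $M\subset S^{2n+1}$ with page $\bF$. By \S\ref{ss:not}, the fibration of its complement is isomorphic to the Milnor fibration of $f$, and we orient the sphere so that this isomorphism preserves orientations. The knot has the same intersection form and the same algebraic monodromy as $f$. By \eqref{eq:seifert} its Seifert form is $L_f$, which is isomorphic to $L_{f^\flat}$. The theorem of Durfee and Kato identifies it with the fibred knot of the isolated singularity $f^\flat$. Restricting this identification to a closed page, and to the complement of the binding, gives the two claims of (c). \qed

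\section{Milnor boundaries and links which are spheres}\label{s:spheres}

\subsection{Proof of Theorem \ref{t:spheres}(a)}
Milnor fibres are parallelizable \cite[Theorem 5.1]{Mi}, so the condition is necessary. For the converse we recall Brieskorn's results \cite{Br}.
\begin{enumerate}
\item If $n\ge4$ is even, the link of $z_1^2+\dots+z_{n-1}^2+z_n^3+z_0^{6j-1}$ is a homotopy sphere, equal to $j$ times a fixed generator of the finite cyclic group $bP_{2n}$.
\item If $n\ge3$ and $k$ are odd, the link of $z_1^2+\dots+z_n^2+z_0^k$ is the standard sphere for $k\equiv\pm1 \bmod 8$, and the Kervaire sphere for $k\equiv\pm3\bmod8$. These spheres make up $bP_{2n}$.
\end{enumerate}
Take $(a,b)=(2,3)$ and $m:=n-2s\ge1$. Let $q:=w_1^3+w_2^2+\dots+w_m^2$ if $n$ is even, and $q:=w_1^2+\dots+w_m^2$ if $n$ is odd. Every residue class contains admissible integers $k$, so the link of $f^\flat$ can be made equal to any prescribed element of $bP_{2n}$. By Theorem \ref{t:main} we then have $\dim\Sing f=s$ and $\partial\bF_f\simeq\partial\bF_{f^\flat}\simeq K_{f^\flat}$. \qed

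\subsection{The link}
Theorem \ref{t:spheres}(b) is contained in the following statement.

\begin{proposition}\label{p:link}
Let $s=1$, $m\ge1$ and $q=w_1^{c_1}+\dots+w_m^{c_m}$, where the integers $c_j\ge2$ are pairwise coprime and prime to $abk$. Then Theorem \ref{t:main}(c) applies to $f=P+q$, and both $\partial\bF_f$ and $K_f$ are homeomorphic to $S^{2n-1}$.
\end{proposition}

\begin{proof}
Consider a sum of at least two powers with pairwise coprime exponents. The order of each eigenvalue of its monodromy is divisible by two distinct primes \cite[Theorem 9.1]{Mi}. The characteristic polynomial therefore takes the value $\pm1$ at $1$. Adding $x_1v_1$ does not change the eigenvalues. Hence $K_{f^\flat}$ is a homotopy sphere \cite[Theorem 8.5]{Mi}, which proves the claims on $f^\flat$ and $\partial\bF_f$. For the same reason the link $Y$ of $g_1+q$, of dimension $2n-3\ge3$, is an integral homology sphere.

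Next we show that $K_f$ is a topological manifold. It is smooth away from the circle where it meets the $x_1$-axis. The map $(t,\theta,y,w)\mapsto t\circ h_\theta(1,y,w)$ is a local diffeomorphism onto $\{x_1\ne0\}$. So near any point of that circle, $K_f$ is homeomorphic to the product of $\bR$ with the germ of $\{g_1+p+q=0\}$ at the origin.

Give $g_1+q$ its natural weights. Since $k>ab$, the monomial $p$ has higher weight, and after a weighted rescaling it becomes an arbitrarily small perturbation. The above germ is thus an isolated singularity with link diffeomorphic to $Y$, and it is homeomorphic to the cone over $Y$. The product of $\bR$ with the open cone over $Y$ is an open subset of the double suspension of $Y$. By the theorem of Edwards and Cannon \cite{Ca}, the double suspension of a homology sphere is a sphere. So $K_f$ is a manifold.

The link of any germ is $(n-2)$-connected \cite[Theorem 5.2]{Mi}. The complement of $K_f$ has the homology of a circle by the Wang sequence, so $K_f$ has the homology of $S^{2n-1}$ by Alexander duality. We conclude by the topological Poincar\'e theorem in dimensions at least $5$ \cite{Ne}.
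\end{proof}

\section{Examples and remarks}\label{s:remarks}

\subsection{One fibration, many singularities}
The pair \eqref{eq:example} is the case $(a,b,k)=(2,3,7)$, $q=w^5$ of Proposition \ref{p:link}. Its two germs have multiplicities $3$ and $2$. As $f^\flat$ does not depend on $(a,b)$, we can go further.

\begin{corollary}\label{c:mult}
For every $N\ge3$ there are germs $f_2,\dots,f_N$ on $\bC^4$ such that:
\begin{enumerate}
\item[(a)] $f_r$ has multiplicity $r$, and the embedded topological types of the $f_r$ are pairwise different;
\item[(b)] their Milnor fibrations are isomorphic, their compact Milnor fibres are diffeomorphic, and their links are all homeomorphic to $S^5$.
\end{enumerate}
\end{corollary}

\begin{proof}
Choose distinct primes $k>N^2$ and $c>N$, and let $f_2:=x_1v_1+\tau^k+w^c$. For $3\le r\le N$ let $f_r:=P+w^c$ with $s=1$ and $(a,b)=(r-1,r)$. The integer $k$ is admissible since $k>ab$. We have $\deg p\ge k/r>r$, so $f_r$ has multiplicity $r$. Proposition \ref{p:link} gives (b).

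At a non-zero point of $\Sing f_r$, $r\ge3$, the Milnor fibre is a bouquet of $(r-2)(r-1)(c-1)$ spheres of dimension $2$. At the other non-zero points of $\{f_r=0\}$, and at all non-zero points of $\{f_2=0\}$, it is contractible. The homotopy type of the Milnor fibre at a point of a reduced hypersurface is an invariant of the embedded topological type \cite{Le}, which proves (a).
\end{proof}

\begin{remark}\label{r:vertical}
Let $s=1$. Along the $x_1$-axis the transversal singularity has the principal part $x_1g_1+q$. When $x_1$ turns once around the origin, the resulting vertical monodromy is $A=T^{-1}\otimes\id$, where $T$ is the monodromy of the cusp $g_1$. Thus $\det(A-\id)=\pm1$, and the transversal vanishing cycles contribute nothing to the homology of the boundary. This agrees with Siersma's criterion \cite{Si}. The same determinant condition governs the projective examples of \cite{CK}, \cite{CKSW}.
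\end{remark}

\subsection{The surfaces case}\label{ss:surfaces}
Let $f$ be a germ on $\bC^3$ with a critical point at the origin. If $\partial\bF_f$ were $S^3$, then the Stein domain $\bF_f$ would be diffeomorphic to a ball by Eliashberg's theorem \cite{El}. The Lefschetz number of the monodromy would be $1$, contradicting \cite{AC}. So Theorem \ref{t:spheres} does not extend to $n=2$.

Theorem \ref{t:main}(b) does apply to surfaces. For instance $x(y^2-z^3)+yz^2$ is singular along a line and has the integral Seifert form of $A_6$. We leave open whether a non-isolated singularity in $\bC^3$ can have an integral homology sphere as Milnor boundary, or the Milnor fibration of an isolated singularity. We also do not know whether the bound $s\le(n-1)/2$ in Theorem \ref{t:spheres} is optimal.

\end{document}
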